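\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathbf m}

\begin{document}

\title{The Law of a Bulk Eigenvector in Time Series Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principal components of correlated time series are eigenvectors of a noisy covariance matrix, and their distribution is needed to tell structure from noise. For the non-centred doubly correlated real Wishart ensemble, Barucca, Kieburg and Ossipov computed the mean square of one eigenvector component and conjectured a locally rescaled Porter--Thomas law. We prove this conjecture in the bulk and determine the law of the entire eigenvector, at a fixed eigenvalue, up to $O(N^{-1/2})$ in total variation, where $N$ is the matrix size. Any $k$ components are jointly Gaussian up to $O(\sqrt{k/N})$ in total variation, which reaches the optimal range $k=o(N)$. The mean of the data may have any rank and any norm.
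\end{abstract}

\maketitle

\paragraph*{Introduction}

When many signals are recorded at once, be they asset returns, electrode voltages or climate indices, their analysis usually begins by diagonalising a covariance matrix. One must then decide which features of the result are due to noise. For the eigenvalues the benchmark is the Mar\v{c}enko--Pastur law~\cite{MP}. For the eigenvectors of white noise it is the uniform distribution on the sphere. A squared component then follows the Porter--Thomas law~\cite{PT}, and by the theorem of Diaconis and Freedman~\cite{DF} any vanishing fraction of the components is Gaussian in total variation. These facts rest on rotation invariance, which correlations and common factors destroy.

Barucca, Kieburg and Ossipov~\cite{BKO} studied a model that has both. With a supersymmetric saddle-point approximation they found the mean square of an eigenvector component at a given eigenvalue, and they conjectured its higher moments and distribution. In this Letter we prove their formula and their conjecture in the bulk of the spectrum, with error bounds. We then go from one component to all of them: we find the law of the whole eigenvector and extend the Diaconis--Freedman theorem to this non-invariant ensemble. Complete proofs are given in the Supplemental Material.

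\paragraph*{Random Matrix Model}

As in Ref.~\cite{BKO}, $p$ time series of length $n$ form the rows of
\begin{equation}\label{model}
W=\sqrt{C_L}\,(W_0+W_1)\sqrt{C_R}.
\end{equation}
The matrices $C_L$ and $C_R$ are real and positive definite, $W_0\in\R^{p\times n}$ is deterministic, and $W_1$ has independent real centred Gaussian entries of variance $\sigma^2$. We put $N=p+n$. By rescaling $W_0$ and $C_L$ we may take $\sigma^2=1/N$.

Let $\lambda_a$ be the eigenvalues of $WW^T$, $\rho$ their mean density, and $u_a$ the unit eigenvectors with random signs. For $\lambda_a>0$ put $v_a=-W^Tu_a/\sqrt{\lambda_a}$. We study the law $\PP_\lambda$ of the pair $(u,v)$ at the eigenvalue $\lambda>0$, defined by
\begin{equation}\label{palm}
\E_\lambda f=\frac{1}{p\rho(\lambda)}\sum_a\big\langle f(u_a,v_a)\,\delta(\lambda-\lambda_a)\big\rangle ,
\end{equation}
where $\langle\cdot\rangle$ is the ensemble average. In the notation of Ref.~\cite{BKO}, $I_{q,b}(\lambda)=\E_\lambda u_b^{2q}$, and $\mathcal I_b(\mu|\lambda)$ is the density of $\mu=u_b^2$. The conjecture made there is
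\begin{equation}\label{conj}
I_{q,b}\simeq\frac{(2q)!}{2^qq!}\,I_{1,b}^{\,q},\qquad
\mathcal I_b(\mu|\lambda)\simeq\frac{e^{-\mu/(2I_{1,b})}}{\sqrt{2\pi I_{1,b}\,\mu}} .
\end{equation}

The eigenvector moment flow of Bourgade and Yau~\cite{BY} gives Gaussian limits for finitely many eigenvector projections in many ensembles~\cite{Ben,MY}. Ding, Li and Yang~\cite{DLY} obtained such limits for sample covariance matrices with a general population covariance, which includes the case $W_0=0$, $C_R=1$ of Eq.~\eqref{model}. The largest number of projections that we know of outside invariant ensembles is $N^{1/4-\varepsilon}$, reached by Benigni and Lopatto~\cite{BL} for smooth generalized Wigner matrices, in Kolmogorov distance. Refs.~\cite{BY,DLY,BL} allow non-Gaussian entries and reach the spectral edges, which we do not.

Closest to our method is the Kac--Rice approach of Fyodorov~\cite{Fyo}. Fyodorov, Shcherbina and Shcherbina~\cite{FSS} used it to derive participation sums and extreme components in the complex Rosenzweig--Porter model, and Osman~\cite{Osm} studied extreme components of Wigner eigenvectors at fixed energy. We are not aware of an earlier proof of Eq.~\eqref{conj} for general $W_0$, $C_L$ and $C_R$, or of a Gaussian approximation for arbitrary $o(N)$ components in a non-invariant Wishart ensemble.

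\paragraph*{Eigenvector Statistics with the Kac--Rice Formula}

Put $x=\sqrt{C_L}\,u$, $y=\sqrt{C_R}\,v$ and
\begin{equation}
K=\begin{pmatrix}\sqrt\lambda\,C_L^{-1}&W_0\\W_0^T&\sqrt\lambda\,C_R^{-1}\end{pmatrix},\qquad
\binom{h_1}{h_2}=K\binom xy .
\end{equation}
On the product of unit spheres $\mathbb S=S^{p-1}\times S^{n-1}$ define
\begin{equation}\label{omega}
\omega(u,v)=\frac{1}{|y|^{p}|x|^{n}}\exp\left[-\frac N2\left(\frac{|h_1|^2}{|y|^2}+\frac{|h_2|^2}{|x|^2}-\frac{(x\cdot h_1)^2}{|x|^2|y|^2}\right)\right].
\end{equation}
A change of variables gives the exact representation
\begin{equation}\label{exact}
d\PP_\lambda\propto\omega\,\Phi\,du\,dv,\qquad
\Phi=\frac{\langle|\det(\hat K+\hat Z)|\rangle}{|x||y|}.
\end{equation}
Here $\hat K$ and $\hat Z$ are the compressions to $x^\perp\oplus y^\perp$ of
\begin{equation}
K-\sqrt\lambda\,\zeta\zeta^T\quad\text{and}\quad Z=\begin{pmatrix}0&W_1\\W_1^T&0\end{pmatrix},
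\qquad \zeta=(C_L^{-1/2}u,\,-C_R^{-1/2}v).
\end{equation}
The density in Eq.~\eqref{exact} is continuous in $\lambda$ and fixes $\PP_\lambda$ for every $\lambda>0$.

In the complex case of Ref.~\cite{FSS} the determinant is squared and has a Grassmann representation. Here it enters through its modulus. Instead of computing it, we show that it is almost independent of $(u,v)$. This leaves the explicit probability law
\begin{equation}
d\PP^0_\lambda\propto\omega(u,v)\,du\,dv .
\end{equation}

\paragraph*{Macroscopic level density and limiting statistics}

The saddle-point equations of Ref.~\cite{BKO} can be written as
\begin{equation}\label{saddle}
r_0=\sigma^2\tr[C_L(Q^{-1})_{11}],\quad s_0=\sigma^2\tr[C_R(Q^{-1})_{22}],\quad
Q=\begin{pmatrix}\sqrt\lambda-s_0C_L&\sqrt{C_L}W_0\sqrt{C_R}\\ \sqrt{C_R}W_0^T\sqrt{C_L}&\sqrt\lambda-r_0C_R\end{pmatrix},
\end{equation}
where the subscripts denote blocks. The macroscopic level density is proportional to $\im\tr(Q^{-1})_{11}$, so the bulk is the region where $s_0$ and $r_0$ are not real. Define the $p\times p$ matrix
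\begin{equation}
\Gamma=\frac{\im(Q^{-1})_{11}}{\im\tr(Q^{-1})_{11}} .
\end{equation}

\begin{theorem}
Fix $\delta_0\in(0,1)$ and an integer $q\ge1$. Suppose that $\lambda$ and the eigenvalues of $C_L$ and $C_R$ lie in $[\delta_0,1/\delta_0]$, and that $(s_0,r_0)$ solves Eq.~\eqref{saddle} with $\im s_0,\im r_0\ge\delta_0$. Let $W_0$ be arbitrary. There are constants $C,N_0,\vartheta>0$, depending only on $\delta_0$ and $q$, such that the following holds for $N\ge N_0$.

\noindent(a) The law of the whole pair $(u,v)$ satisfies
\begin{equation}\label{main}
\left\|\frac{d\PP_\lambda}{d\PP_\lambda^0}-1\right\|_{L^q(\PP^0_\lambda)}\le\frac{C}{\sqrt N}.
\end{equation}
(b) For every $k\geq1$ and every $E\in\R^{k\times p}$, the law of $Eu$ under $\PP_\lambda$ satisfies
\begin{equation}\label{tv}
d_{\rm TV}\big(Eu,\ \mathcal N(0,E\Gamma E^T)\big)\le C\sqrt{k/N}.
\end{equation}
(c) For every nonzero $e\in\R^p$,
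\begin{equation}\label{mom}
\left|\frac{\E_\lambda(e\cdot u)^{2q}}{(e^T\Gamma e)^q}-\frac{(2q)!}{2^qq!}\right|\le\frac C{\sqrt N}.
\end{equation}
(d) If $X\sim\mathcal N(0,\Gamma)$, then $\PP_\lambda(u\in\mathcal A)\le C\,[\operatorname{Prob}(X/|X|\in\mathcal A)]^{\vartheta}$ for every Borel set $\mathcal A$.
\end{theorem}

Part (c) with $q=1$ gives $I_{1,b}=\Gamma_{bb}[1+O(N^{-1/2})]$, the main formula of Ref.~\cite{BKO}. Parts (c) and (b) then prove the two statements in Eq.~\eqref{conj}, the second in $L^1(d\mu)$. They hold in every reference frame and need no average over $\lambda$. The range $k=o(N)$ in (b) cannot be enlarged, even for white noise~\cite{DF}.

Part (d) transfers Gaussian tail bounds to the eigenvector. For example, for real symmetric $O$ with Hilbert--Schmidt norm $\|O\|_2$,
\begin{equation}\label{que}
\PP_\lambda\big(|u^TOu-\tr O\Gamma|>t\|O\|_2/N\big)\le Ce^{-ct},\qquad t>0 .
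\end{equation}
This is an eigenstate thermalization bound, of the kind known for other ensembles~\cite{CEHK,ER}, with no loss of a factor $N^\varepsilon$.

\paragraph*{One-factor model}

Take $C_R=1$. Without a factor, $W_0=0$, the last two terms in the exponent of Eq.~\eqref{omega} cancel. Up to $O(N^{-1/2})$ in total variation, the eigenvector then has a density proportional to
\begin{equation}
(u^TC_Lu)^{-n/2}\exp\left[-\frac{\lambda}{2\sigma^2}\,u^TC_L^{-1}u\right].
\end{equation}

Now add one factor, $W_0=\mathsf w\mathsf x^T$. In the example of Ref.~\cite{BKO} the norm $\|W_0\|$ is of order $\sqrt N$, so it matters that the Theorem needs no bound on it. Consider the loading vector $e=\sqrt{C_L}\,\mathsf w$. With $A_L=\sqrt\lambda\,C_L^{-1}-s_0$, the Sherman--Morrison formula gives
\begin{equation}
e^T(Q^{-1})_{11}e=\left[\frac1{\mathsf w^TA_L^{-1}\mathsf w}-\frac{|\mathsf x|^2}{\sqrt\lambda-r_0}\right]^{-1}.
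\end{equation}
We have $|\mathsf w^TA_L^{-1}\mathsf w|\ge c|\mathsf w|^2$ and, by Eq.~\eqref{radii} below, $\im\tr(Q^{-1})_{11}=N\im s_0$. For a strong factor, the overlap $e\cdot u$ with a bulk eigenvector is therefore asymptotically Gaussian with variance
\begin{equation}
e^T\Gamma e=\frac{\im r_0}{N|\mathsf x|^2\im s_0}\left[1+O(\|W_0\|^{-2})\right].
\end{equation}
For $e/|e|$ this variance is of order $N^{-2}$ when $\|W_0\|\sim\sqrt N$, far below the typical $N^{-1}$. The approximations \eqref{tv} and \eqref{mom} keep their accuracy on this smaller scale.

\paragraph*{Conclusions}

Equation~\eqref{main} gives a null distribution for every statistic of a bulk principal component in the model \eqref{model}. For statistics that involve $o(N)$ linear combinations of components, it can be replaced by the Gaussian law with covariance $\Gamma$.

Some restriction on $\lambda$ is necessary. Since $I_{2,b}\le I_{1,b}$, Eq.~\eqref{conj} fails whenever $I_{1,b}$ stays above $1/3$, as it does for an outlier aligned with a coordinate axis. We have not treated spectral edges, several eigenvectors at once, or non-Gaussian noise. We do not claim that the rate in Eq.~\eqref{tv} is optimal; for white noise it is $k/N$~\cite{DF}.

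\clearpage
\begin{center}
\textbf{\large Supplemental Material: The Law of a Bulk Eigenvector in Time Series Analysis}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Constants $c,C>0$ and compact sets depend only on $\delta_0$, and on the order of a moment where one occurs. Throughout, $N$ is large. We write $s=\sqrt\lambda$, $A=sC_L^{-1}$, $B=sC_R^{-1}$, $D=\diag(\sqrt{C_L},\sqrt{C_R})$ and $\tau=N^{-1}\tr$. The projections onto the two blocks are $P_1$ and $P_2$. For $\xi=(x,y)$ and $K\xi=(h_1,h_2)$ put
\[
a=|x|^2,\quad b=|y|^2,\quad\kappa=x\cdot h_1,\quad\|\xi\|_*^2=|\xi|^2+|W_0y|^2+|W_0^Tx|^2 .
\]
A point of $\mathbb S$ is identified with $\xi=D(u,v)$.

The replacement $(C_L,C_R,s_0,r_0)\to(tC_L,C_R/t,s_0/t,tr_0)$ changes neither $W$ nor $Q$, and multiplies $\omega$ by a constant. We use it to arrange $\im s_0=\im r_0=:\beta$. This needs only $t\asymp1$, because Eq.~\eqref{saddle} gives $|s_0|,|r_0|\le1/\delta_0$.

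We use three standard facts about a standard Gaussian vector $g$, with constants independent of the dimension~\cite{Jan,Pis}.
\begin{itemize}
\item[(G1)] All $L^q$ norms, $1\le q<\infty$, of a polynomial of degree two in $g$ are comparable. For symmetric $O$ and $|t|\,\|O\|\le1/4$, one has $\E\, e^{t(g^TOg-\tr O)}\le e^{2t^2\|O\|_2^2}$.
\item[(G2)] If $f$ is $1$-Lipschitz, then $\|f(g)-\E f(g)\|_{L^q}\le C_q$.
\item[(G3)] $\E|f(g)-\E f(g)|\le\sqrt{\pi/2}\ \E|\nabla f(g)|$.
\end{itemize}

\section{Derivation of the exact representation}

We follow the Kac--Rice construction of Refs.~\cite{Fyo,FSS}. Write $W=-suv^T+\widetilde W$ with $\widetilde W:v^\perp\to u^\perp$. The components of $dW$ outside $u^\perp\otimes v^\perp$ are $-ds$, $-(s\,du+\widetilde Wdv)$ and $-(s\,dv+\widetilde W^Tdu)$. By the area formula, the intensity of $(s,u,v)$ is proportional to the density of $(Wv,W^Tu)$ at $(-su,-sv)$ times the conditional mean of
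\begin{equation}\label{jac}
\left|\det\begin{pmatrix}s&\widetilde W\\\widetilde W^T&s\end{pmatrix}\right| .
\end{equation}

The conditions read $W_1y=-h_1$ and $W_1^Tx=-h_2$. They fix the component of $W_1$ orthogonal to $x^\perp\otimes y^\perp$, whose squared norm is
\[
\mathcal E=|h_1|^2/b+|h_2|^2/a-\kappa^2/(ab),
\]
and leave $\hat Z$ unconditioned. The matrix $\sqrt{C_L}$ maps $x^\perp$ onto $u^\perp$ with determinant $\det\sqrt{C_L}/|x|$, and similarly for $\sqrt{C_R}$. So the map induced by $W_1\mapsto\sqrt{C_L}W_1\sqrt{C_R}$ on the fixed components has determinant proportional to $|x|^{n-1}|y|^{p-1}$. The density is therefore proportional to $|x|^{1-n}|y|^{1-p}e^{-N\mathcal E/2}$.

Under the conditions, $H'=K+Z-s\zeta\zeta^T$ annihilates $(x,0)$ and $(0,y)$, and the restriction of $DH'D$ to $u^\perp\oplus v^\perp$ is the matrix in \eqref{jac}. Hence \eqref{jac} equals $(\det D)^2(ab)^{-1}|\det(\hat K+\hat Z)|$. Multiplying the two factors gives Eq.~\eqref{exact}.

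\section{Saddle-point analysis}

Let $\mathbb H$ be the upper half-plane. We identify $w=(w_1,w_2)\in\mathbb H^2$ with $w_1P_1+w_2P_2$ and write $\beta_j=\im w_j$. Define
\[
M(w)=(K-w)^{-1},\quad F(w)=\big(\tau(P_2M),\tau(P_1M)\big),\quad
S(w)=-\re(w_1w_2)+\tfrac1N\log|\det M(w)| .
\]
The matrix $M$ is complex symmetric, $\im M=M(\im w)M^*$, and $\|M\|\le1/\min\beta_j$. So on $\{\beta_1,\beta_2\ge c\}$ all derivatives of $F$ and of $N^{-1}\log|\det M|$ are bounded, whatever $W_0$ is.

A subscript $*$ denotes evaluation at $w_*=(s_0,r_0)$. We have $Q^{-1}=D^{-1}M_*D^{-1}$, and Eq.~\eqref{saddle} reads $F(w_*)=w_*$. Thus $w_*$ is a critical point of $S$, and taking imaginary parts gives
\begin{equation}\label{ward}
\tau(P_1M_*M_*^*)=\tau(P_2M_*M_*^*)=1 .
\end{equation}

\begin{lemma}\label{L1}
There is a constant $\epsilon_0>0$ such that $S(w_*+(\epsilon,\bar\epsilon))\le S_*-c|\epsilon|^2$ for complex $|\epsilon|\le\epsilon_0$. Moreover, the Jacobian $dF$ satisfies $\|(1-dF(w_*))^{-1}\|\le C$.
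\end{lemma}

\begin{proof}
Let $\Delta=\diag(e^{i\theta},e^{-i\theta})$, $M_\theta=\Delta^{1/2}M_*\Delta^{1/2}$, $Y=\im M_\theta$ and $\upsilon^2=\tau(Y^2)$. By \eqref{ward}, the second derivative of $S$ at $w_*$ in the direction $\Delta$ is $-2+\re\tau(M_\theta^2)=-2\upsilon^2$. We show that $\upsilon\ge c$.

Split $K=K_d+K_o$ into its diagonal and off-diagonal blocks. The off-diagonal blocks of $M_*$ and $M_\theta$ agree, so the imaginary part of $\tau((K-w_*)M_*)=1$ gives
\[
c\le\tau(K_d\im M_*)=2\im(s_0r_0)-\tau(K_oY).
\]
Since $s_0r_0=\tau(P_1M_\theta)\,\tau(P_2M_\theta)$, the first term on the right is $O(\upsilon)$. Next, $M_\theta^{-1}=K_o+R$ with $\|R\|\le C$. Hence $K_oM_\theta K_o=K_o-R+RM_\theta R$, and so $\|K_oYK_o\|\le C$. The Cauchy--Schwarz inequality in an eigenbasis of $K_o$ gives $|\tau(K_oY)|\le(\upsilon\|K_oYK_o\|)^{1/2}$. Thus $c\le C\upsilon+C\sqrt\upsilon$, and Taylor's formula proves the first claim.

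The function $S$ is the real part of a holomorphic function whose gradient is $F(w)-w$ with the components exchanged. In the basis $(1,1)$, $(i,-i)$, the Hessian of that function is complex symmetric with real part at most $-c$. It therefore has a bounded inverse.
\end{proof}

For $r>0$ and $\ell\in\R$ consider the fibre
\[
\mathcal F(r,\ell)=\{w\in\mathbb H^2:\ rw_1+\bar w_2/r=\ell\}.
\]
On it, $\beta_2/\beta_1=r^2$ and $\im(w_1w_2)=\ell\sqrt{\beta_1\beta_2}$. The next lemma is the global descent estimate. Its one-variable analogue is the monotonicity along Biane's curve~\cite{Bia}.

\begin{lemma}\label{L2}
If $(r,\ell)$ lies in a compact set, then $\mathcal F(r,\ell)$ contains a point $w$, lying in a compact subset of $\mathbb H^2$, with $S(w)\le S_*-c|w-w_*|^2$.
\end{lemma}

\begin{proof}
Parametrise the fibre by $w_1=(\ell/2+z)/r$, $w_2=r(\ell/2-\bar z)$, and let $\psi(r,\ell)$ be the minimum of $S$ over $\im z\ge\beta/2$. Since $-\re(w_1w_2)=|z|^2-\ell^2/4$, we have $S-S_*=|z|^2+O(1+|z|)$. So the minimum is attained in a compact set, and $\psi$ is continuous. Let $(1,\ell_*)$ label the fibre of $w_*$.

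\emph{Step 1: $\psi(1,\ell_*)=S_*$.} Points of this fibre have the form $w=w_*+\Delta$ with $\Delta=\diag(z,-\bar z)$. For $T=1-\Delta M_*$,
\[
S(w)-S_*=-\re\tau(\Delta M_*)+|z|^2-N^{-1}\log|\det T| .
\]
This is nonnegative, because by \eqref{ward}
\[
2N^{-1}\log|\det T|\le\tau(T^*T)-1=-2\re\tau(\Delta M_*)+2|z|^2 .
\]

\emph{Step 2: nearby fibres.} Every fibre contains exactly one point of the form $w_*+(\epsilon,\bar\epsilon)$, namely
\[
\im\epsilon=\beta\,\frac{1-r^2}{1+r^2},\qquad \re\epsilon=\frac{\ell-r\re s_0-r^{-1}\re r_0}{r+r^{-1}} .
\]
We may assume $\epsilon_0\le\beta/2$. If $|\epsilon|\le\epsilon_0$, this point has $\im z\geq\beta/2$, and Lemma~\ref{L1} proves the claim.

\emph{Step 3: $\psi$ is concave in $\theta=\log r$ along each curve $\ell=c_1r+c_2/r$.} On such a curve, reparametrise the fibres by $w=(c_1+z/r,\ c_2-r\bar z)$. This does not change $\im z$. Fix $\theta$ and a minimiser $z=z_1+iz_2$. With $R=\diag(1/r,r)$ and $\Theta=\tau(RMRM^*)$, minimality gives
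\[
\partial_{z_1}S=0,\qquad 0\le\partial_{z_2}S=2z_2-\tau(R\im M)=z_2(2-\Theta).
\]
Now differentiate in $\theta$ at fixed $z$. Then $w'=(-z/r,-r\bar z)$, so $w_1'w_2'=|z|^2$. Since $M$ is symmetric, $|\tau(Mw'Mw')|\le|z|^2\Theta$. Also $w''=(z_1\partial_{z_1}+z_2\partial_{z_2})w$. Therefore
\[
\partial_\theta^2S=-2|z|^2+\re\tau(Mw'Mw')+z_2^2(2-\Theta)\le-(2-\Theta)z_1^2\le0 .
\]
At every point, $\psi$ is thus touched from above by a smooth function whose second derivative there is nonpositive. A continuous function with this property is concave.

\emph{Step 4: distant fibres.} Let $|\epsilon(r,\ell)|>\epsilon_0$ and $r\ne1$. One of the curves in Step 3 joins $(1,\ell_*)$ to $(r,\ell)$. It passes through a point with $|\epsilon|=\epsilon_0$, where $\psi\le S_*-c\epsilon_0^2$. Step 1 and concavity give $\psi(r,\ell)\le S_*-c\epsilon_0^2$, and continuity extends this to $r=1$. The minimiser is the required point.
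\end{proof}

\section{Comparison with a Gaussian vector}

Let $\gamma_w$ be the density of $\mathcal N(0,N^{-1}\im M(w))$ on $\R^N$. With $c_N=(N/2\pi)^{N/2}$,
\begin{equation}\label{gauss}
\gamma_w(\xi)=\frac{c_N}{|\det M|\,\beta_1^{p/2}\beta_2^{n/2}}
\exp\left[-\frac N2\left(\frac{|h_1-w_1x|^2}{\beta_1}+\frac{|h_2-w_2y|^2}{\beta_2}\right)\right].
\end{equation}
For $w$ in a compact set, the quadratic form in round brackets is comparable to $\|\xi\|_*^2$, and its $w$-derivatives are $O(\|\xi\|_*^2)$.

Put $\Lambda=(\im M_*)^{-1}$ and $g=\sqrt N\Lambda^{1/2}\xi$. Under $\gamma_*$, whose expectation we write as $\E_*$, the vector $g$ is standard Gaussian. Moreover $|g|^2\asymp N\|\xi\|_*^2$, so the matrices $\Lambda^{1/2}P_j\Lambda^{-1/2}$ are bounded.

Let $\m(\xi)$ list the inner products among $x,Ax,W_0y$ and those among $y,By,W_0^Tx$. Each entry has the form $m_i=g^TO_ig/N$ with $O_i$ symmetric and $\|O_i\|\le C$. So $\m$ fluctuates by $O(N^{-1/2})$ around $\bar\m=\E_*\m$. From $KM=1+wM$ and $KMK=K+w+wMw$ we find
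\begin{equation}\label{means}
\bar a=\bar b=\beta,\quad \E_*\,x\cdot h_1=\E_*\,y\cdot h_2=\im(s_0r_0),\quad
\E_*|h_1|^2=\tfrac pN\beta+\im(s_0^2r_0),
\end{equation}
and similarly for $h_2$.

Write $\xi=D(\varrho_1u,\varrho_2v)$ with $(u,v)=\pi(\xi)\in\mathbb S$. Since $x\cdot h_1-y\cdot h_2=s(\varrho_1^2-\varrho_2^2)$,
\begin{equation}\label{radii}
\bar\varrho^2:=\E_*\varrho_1^2=\E_*\varrho_2^2=N^{-1}\im\tr(Q^{-1})_{11}=N^{-1}\im\tr(Q^{-1})_{22}\asymp1 .
\end{equation}
The image of $\gamma_w$ under $\pi$ has the density
\begin{equation}\label{nu}
\nu_w(u,v)=\det D\int\gamma_w\big(D(\varrho_1u,\varrho_2v)\big)\,\varrho_1^p\varrho_2^n\,d\log\varrho_1\,d\log\varrho_2 .
\end{equation}

Formula \eqref{omega} extends $\omega$ to the cone $\varrho_1=\varrho_2$, homogeneously of degree $-N$. Put $\omega_0=c_Ne^{-NS_*}\omega$. On the cone, Eq.~\eqref{gauss} gives
\begin{equation}\label{ident}
\omega_0=e^{N(S(w)-S_*)}\,e^{N\Psi_w}\,\gamma_w,
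\end{equation}
\[
\begin{split}
2\Psi_w={}&\frac pN\log\frac{\beta_1}b+\frac nN\log\frac{\beta_2}a
+|h_1|^2\Big(\frac1{\beta_1}-\frac1b\Big)+|h_2|^2\Big(\frac1{\beta_2}-\frac1a\Big)\\
&+\frac{\kappa^2}{ab}-\frac{2\kappa\im(w_1w_2)}{\beta_1\beta_2}
+\frac{a|w_1|^2}{\beta_1}+\frac{b|w_2|^2}{\beta_2}+2\re(w_1w_2).
\end{split}
\]
Direct substitution shows that
\begin{equation}\label{match}
\Psi_w=0\quad\text{if}\quad(a,b,\kappa)=(\beta_2,\beta_1,\im(w_1w_2)).
\end{equation}

\begin{lemma}\label{L3}
There is a function $\Psi$ of $\m$ such that
\begin{equation}\label{Psi}
\omega_0(\pi(\xi))\,\varrho_1^{-p}\varrho_2^{-n}=e^{N\Psi(\m)}\gamma_*(\xi).
\end{equation}
It satisfies $\Psi(\bar\m)=0$ and, wherever $a,b,\varrho_1,\varrho_2\asymp1$, the bound $|\nabla\Psi(\m)|\le C|\m-\bar\m|(1+|\m|)^2$.
\end{lemma}

\begin{proof}
Let $t=\varrho_2/\varrho_1$. By homogeneity the left side of \eqref{Psi} is $t^p\omega_0(tx,y)$. So we may take
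\[
\Psi=\Psi_*(tx,y)+\tfrac pN\log t-(t-1)\,\xi^TP_1\Lambda\xi-\tfrac12(t-1)^2\,\xi^TP_1\Lambda P_1\xi .
\]
Here $t$ is a function of $\m$ that equals $1$ at $\bar\m$. The two quadratic forms are linear in $\m$, and $\E_*\xi^TP_1\Lambda\xi=p/N$. Hence the last three terms together vanish to second order at $\bar\m$.

Regard $\Psi_*$ as a function of $(a,b,\kappa,|h_1|^2,|h_2|^2)$. At the values \eqref{means} it vanishes by \eqref{match}, and its derivatives in the last three variables vanish by inspection. Its derivative in $b$ there equals
\[
\frac{\beta\im(s_0^2r_0)-(\im(s_0r_0))^2+\beta^2|r_0|^2}{2\beta^3}.
\]
This is zero by the identity $\sin\phi\,\sin(2\theta+\phi)=\sin^2(\theta+\phi)-\sin^2\theta$. The derivative in $a$ vanishes by symmetry.

Thus $\Psi(\bar\m)=0$ and $\nabla\Psi(\bar\m)=0$. Finally, $\Psi$ is a polynomial of degree at most two in the remaining entries of $\m$, with coefficients that are smooth in $a,b,\varrho_1^2,\varrho_2^2$. This gives the gradient bound.
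\end{proof}

\begin{lemma}\label{L4}
Let $\mathcal K\subset\mathbb H^2$ be compact and convex with $w_*\in\mathcal K$, let $c_0>0$, and put
\[
\mathcal M(\xi)=\sup_{w\in\mathcal K}e^{-c_0N|w-w_*|^2}\gamma_w(\xi)/\gamma_*(\xi).
\]
Then $\E_*\mathcal M^t\le C$ for some $t>1$, where $t$ and $C$ may also depend on $\mathcal K$ and $c_0$.
\end{lemma}

\begin{proof}
In the coordinates $g$, the law $\gamma_w$ has a precision matrix $\Xi_w$ with $c\le\Xi_w\le C$, bounded derivatives, and $\Xi_*=1$. Cover $\mathcal K$ by lattice cubes of side $N^{-1/2}$, and choose a point $w'\in\mathcal K$ in each. Within a cube, Taylor's formula gives
\[
\log(\gamma_w/\gamma_{w'})\le CN^{-1/2}|\nabla_w\log\gamma_{w'}|+C(1+|g|^2/N).
\]
Under $\gamma_{w'}$, the components of the gradient are centred quadratic forms with bounded matrices. By (G1), the right side has bounded exponential moments of any fixed order. With $\eta=2(t-1)$, the Cauchy--Schwarz inequality under $\gamma_{w'}$ then gives
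\[
\E_*\sup_{\rm cube}(\gamma_w/\gamma_*)^t\le C\big[\E_*(\gamma_{w'}/\gamma_*)^{1+\eta}\big]^{1/2}.
\]
If $1+e_j$ are the eigenvalues of $\Xi_{w'}$ and $\eta$ is small, the last expectation equals
\[
\prod_j\frac{(1+e_j)^{(1+\eta)/2}}{(1+(1+\eta)e_j)^{1/2}}\le e^{C\eta\sum_je_j^2}\le e^{C\eta N|w'-w_*|^2}.
\]
For $\eta$ small compared with $c_0$, the weighted sum over the cubes is bounded.
\end{proof}

\begin{lemma}\label{L5}
There are constants $t>1$ and $L$ such that
\[
\Big\|e^{\|\xi\|_*^2}\,\frac{d\PP^0_\lambda}{d\nu_*}\Big\|_{L^t(\nu_*)}\le C,\qquad
\int_{\|\xi\|_*>L}e^{\|\xi\|_*^2}\,d\PP^0_\lambda\le Ce^{-N}.
\]
\end{lemma}

\begin{proof}
\emph{Normalisation.} For large $C$, the set $\{|\m-\bar\m|\le CN^{-1/2}\}$ has $\gamma_*$-measure at least $1/2$. On it, $N|\Psi|$ is bounded and each $\log\varrho_j$ lies in an interval of length $O(N^{-1/2})$. Integrating \eqref{Psi} over this set gives $N^{-1}\det D\int_{\mathbb S}\omega_0\ge c$. So the density of $\PP^0_\lambda$ is at most $CN^{-1}\det D\ \omega_0$.

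\emph{The region $\|\xi\|_*>L$.} On $\mathbb S$ we have $\kappa^2\le\min(a|h_1|^2,b|h_2|^2)$, so $\mathcal E\ge c\|\xi\|_*^2-C$. Hence
\[
\omega_0\le c_Ne^{-NS_*}\exp(CN-cN\|\xi\|_*^2).
\]
Take $w^\infty=(iT,iT)$ and restrict the integral \eqref{nu} to $\varrho_j\in[1,2]$. This gives
\[
\nu_{w^\infty}\ge\det D\ c_Ne^{-NS_*}\exp(-C_TN-CN\|\xi\|_*^2/T).
\]
Choose first $T$ and then $L$ large. In this region we obtain $e^{\|\xi\|_*^2}\det D\ \omega_0\le e^{-N}\nu_{w^\infty}$, which proves the second claim.

\emph{The region $\|\xi\|_*\le L$.} Take $w$ from Lemma~\ref{L2} with $r=\sqrt{a/b}$ and $\ell=\kappa/\sqrt{ab}$. For $\varrho^2=\beta_2/a$, the point $\varrho\xi$ satisfies \eqref{match}. By \eqref{ident},
\[
\omega_0(\xi)\le e^{-cN|w-w_*|^2}\varrho^N\gamma_w(\varrho\xi).
\]
Near $\varrho_1=\varrho_2=\varrho$, the logarithm of the integrand in \eqref{nu} has second derivatives $O(N)$. Restrict the integral to a square of side $N^{-1/2}$ centred at this point, and remove the linear term by Jensen's inequality. This gives $\nu_w\ge cN^{-1}\det D\ \varrho^N\gamma_w(\varrho\xi)$. Hence $N^{-1}\det D\ \omega_0\le Ce^{-cN|w-w_*|^2}\nu_w$.

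Since $\nu_w/\nu_*=\E_*[\gamma_w/\gamma_*\,|\,\pi]$, in both regions we have
\[
e^{\|\xi\|_*^2}\,d\PP^0_\lambda/d\nu_*\le C\,\E_*[\mathcal M\,|\,\pi]
\]
for suitable $\mathcal K$ and $c_0$. Lemma~\ref{L4} and Jensen's inequality finish the proof.
\end{proof}

\section{The averaged determinant}

Let $E_1\subset\R^p$ and $E_2\subset\R^n$ be subspaces of bounded codimension. Call a real symmetric matrix $\tilde K$ on $E_1\oplus E_2$ \emph{admissible} if it differs from the compression of $K$ by a matrix of bounded rank, and if its diagonal blocks $\tilde A$ and $\tilde B$ have their spectra between the extreme eigenvalues of $\diag(A,B)$. Constants may depend on the bounds for codimension and rank; we only need absolute ones.

In this section $Z$ denotes the compressed noise, and
\[
H=\tilde K+Z,\quad G=H^{-1},\quad\mathcal D(\tilde K)=\langle|\det H|\rangle,\quad
\langle f\rangle_{\rm d}=\langle f\,|\det H|\rangle/\mathcal D(\tilde K).
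\]
We write $\PP_{\rm d}$ for the corresponding probability.

\begin{lemma}\label{L6}
If $\tilde K$ is admissible, then $\langle\|G_{jj}\|_2\rangle_{\rm d}\ge cN$ for $j=1,2$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} With $\Sigma=P_1-P_2$ we have $G\Sigma+\Sigma G=2G\diag(\tilde A,-\tilde B)G$. The diagonal blocks of this identity are
\[
G_{11}=G_{11}\tilde AG_{11}-G_{12}\tilde BG_{21},\qquad
G_{22}=G_{22}\tilde BG_{22}-G_{21}\tilde AG_{12}.
\]
Taking traces gives $\|G\|_2\le C(\|G_{jj}\|_2+\sqrt N)$ for either $j$. It suffices to show $\langle\|G\|_2\rangle_{\rm d}\ge cN$, and for this we may assume
\begin{equation}\label{dich}
\langle\|G\|_2\rangle_{\rm d}\le N .
\end{equation}

\emph{Step 2: a stable path.} For $\eta>0$ let $w^\eta=w_*+(i\eta,i\eta)$ and $z=w^\eta-F(w^\eta)$. Then $|z|\le C\eta$ and $|dz/d\eta|\le C$. Put $J=K-\re w_*$ and $\beta'=\beta+\eta$. By \eqref{ward}, $\tau(P_2(J^2+\beta^2)^{-1})=1$. Therefore
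\[
\im z_1=\beta'\big[1-\tau(P_2(J^2+\beta'^2)^{-1})\big]
\ge\frac{\beta^2(\beta'^2-\beta^2)}{\beta'}\,\tau(P_2(J^2+\beta^2)^{-2})\ge\beta^2\eta ,
\]
where the last step uses Cauchy--Schwarz. The same bound holds for $\im z_2$.

The absolute row sums of $dF(w^\eta)$ are at most $\max_j\tau(P_jMM^*)\le1-\beta^2\eta/\beta'$. So $1-dF(w^\eta)$ has a bounded inverse when $\eta$ is bounded away from zero. For small $\eta$ the same follows from Lemma~\ref{L1}. Hence there is a constant $\epsilon_1\le\beta/6$ such that, for all $\eta$,
\begin{equation}\label{stab}
|w-F(w)-z|\ge c|w-w^\eta|\quad\text{if }|w-w^\eta|\le3\epsilon_1 .
\end{equation}
Define $\tilde M$ and $\tilde F$ from $\tilde K$ as before. Extended by zero, $\tilde M$ differs from $M$ by a matrix of bounded rank and norm. So $\tilde F=F+O(1/N)$ on this ball.

\emph{Step 3: integration by parts.} We derive a self-consistent equation in the usual way~\cite{KKP,HKR}, but under the weight $|\det H|$. Let $N\eta\ge1$ and
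\[
G^z=(H-z)^{-1},\quad\hat w=z+\big(\tau(P_2G^z),\tau(P_1G^z)\big),\quad d(\eta)=|\hat w-w^\eta| .
\]
We have $\|G^z\|\le C/\eta$. If $d(\eta)\le3\epsilon_1$, then $|\hat w-z|\le C$, and so $\|G^z\|_2^2\le CN/\eta$.

Let $T$ be a matrix function of $\hat w$, supported in $d\le3\epsilon_1$, which is bounded in operator norm together with its first derivatives. Integrate by parts in each independent entry $Z_{jk}$ of $\langle\tau(TZG^z)\rangle_{\rm d}$. The derivative of $|\det H|$ is $2G_{jk}|\det H|$. The derivative of $G^z$ produces $-\tau(T(\hat w-z)G^z)$ and a remainder. With the subscript $o$ denoting off-diagonal blocks, the result is
\[
\big\langle\tau(T(Z+\hat w-z)G^z)\big\rangle_{\rm d}
=\frac1N\Big\langle2\tau(TG_oG^z)-\tau(TG^z_oG^z)+\sum_{jk}\tau\big((\partial_{jk}T)(\partial_{jk}Z)G^z\big)\Big\rangle_{\rm d}.
\]
The gradient of $\hat w$ in the entries of $Z$ has norm at most $C\|G^z\|_2/(N\eta)$. By Cauchy--Schwarz and \eqref{dich}, the three terms are $O((N\eta)^{-1/2})$, $O((N\eta)^{-1})$ and $O((N\eta)^{-2})$.

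Put $Y=\hat w-z-\tilde F(\hat w)$. Let $\chi(\hat w)\geq0$ be a smooth cutoff that equals one for $d\le2\epsilon_1$ and vanishes for $d\ge3\epsilon_1$. Choose $T=\chi\,(\bar Y_2P_1+\bar Y_1P_2)\tilde M(\hat w)$. Since $G^z-\tilde M(\hat w)=-\tilde M(\hat w)(Z+\hat w-z)G^z$, the left side above equals $-\langle\chi|Y|^2\rangle_{\rm d}$. With \eqref{stab} we obtain
\begin{equation}\label{gap}
\PP_{\rm d}\big(\epsilon_1\le d(\eta)\le2\epsilon_1\big)\le C(N\eta)^{-1/2}.
\end{equation}

\emph{Step 4: continuity.} We always have $d(\eta)\le C/\eta$, so $d(\eta_0)<\epsilon_1$ for a large constant $\eta_0$. For $\eta\le\eta_0$, as long as $d\le2\epsilon_1$,
\[
|d'(\eta)|\le C(1+\|G^z\|_2^2/N)\le C/\eta .
\]
So on a grid $\eta_l=(1-c)^l\eta_0$ with small $c$, the function $d$ cannot pass from below $\epsilon_1$ to above $2\epsilon_1$ in one step. Summing \eqref{gap} over the grid gives $\PP_{\rm d}(d(\eta_l)\ge\epsilon_1)\le C(N\eta_l)^{-1/2}$. This is at most $1/2$ for some grid point $\eta=\eta_l\asymp1/N$.

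On the complementary event, $\beta\le\im\tau(G^z)\le C\eta\|G^z\|_2^2/N$, so $\|G^z\|_2\ge cN$. Finally, $G^z=G(1+zG^z)$ and $\|zG^z\|\le C$. Hence $\|G\|_2\ge cN$ on this event.
\end{proof}

\begin{lemma}\label{L7}
For two points of $\mathbb S$ at Euclidean distance $d$, with associated vectors $\xi$ and $\xi'$,
\[
|\log\Phi(\xi)-\log\Phi(\xi')|\le C(1+\|\xi\|_*+\|\xi'\|_*)\,d .
\]
\end{lemma}

\begin{proof}
We first show that for admissible $\tilde K$ and real unit vectors $e,f$,
\begin{equation}\label{iso}
\langle|e^TGf|\rangle_{\rm d}\le C .
\end{equation}
Let $e\in E_1$, and let the superscript $(e)$ denote compression to $e^\perp$, with $G^{(e)}=(H^{(e)})^{-1}$. Given $H^{(e)}$, the Schur complement $\det H/\det H^{(e)}$ is a polynomial of degree two in the Gaussian row $Ze$. Its variance is at least $2\|G^{(e)}_{22}\|_2^2/N^2$. By (G1) and Lemma~\ref{L6} applied to $\tilde K^{(e)}$, we get $\mathcal D(\tilde K)\ge c\,\mathcal D(\tilde K^{(e)})$. Cramer's rule gives $\langle|e^TGe|\rangle_{\rm d}\le C$.

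The same holds in $E_2$, and polarisation covers two vectors in the same block. For $e\in E_1$ and $f\in E_2$, use Jacobi's identity
\[
(e^TGf)^2=(e^TGe)(f^TGf)-\det H^{(e,f)}/\det H
\]
and apply the inequality for $\mathcal D$ twice. This proves \eqref{iso}. It follows that, along a segment of admissible matrices, $\log\mathcal D$ is $C$-Lipschitz in the trace norm.

The matrix $\hat K$ is admissible. Indeed, the quadratic form of its first diagonal block at $h\perp x$ is $\min_t(h+tx)^TA(h+tx)$, and similarly for the second block.

Let $\hat x=x/|x|$ and $\hat x'=x'/|x'|$, and choose the sign so that $m=\hat x'\pm\hat x$ has $|m|^2\ge2$. The reflection in $m^\perp$ maps $x^\perp$ onto $x'^\perp$. It moves $h\in x^\perp$ by $-2m\,(\hat x'\cdot h)/|m|^2$, and $|\hat x'\cdot h|\le Cd|h|$. Do the same for $y$, and call the resulting isometry $O$. On $x^\perp\oplus y^\perp$, the map $O-1$ has rank at most two, and
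\[
\|O-1\|\le Cd,\qquad\|K(O-1)\|\le C(\|\xi\|_*+\|\xi'\|_*)\,d .
\]
So $O^T\hat K'O-\hat K$ has bounded rank and norm at most $C(1+\|\xi\|_*+\|\xi'\|_*)d$. The segment between the two matrices is admissible, and $O$ preserves the law of the noise. Since $\log(|x||y|)$ is Lipschitz on $\mathbb S$, the lemma follows.
\end{proof}

\section{Proof of the Theorem}

\paragraph*{Parts (a) and (d).}
On $\Omega=\{\|\xi\|_*\le L\}\subset\mathbb S$, the function $\log\Phi$ is $C$-Lipschitz by Lemma~\ref{L7}. Extend it to a $C$-Lipschitz function $\phi$ on $\R^N$. Then $\phi(D^{-1}\xi/\bar\varrho)$ is $CN^{-1/2}$-Lipschitz in $g$; call its $\gamma_*$-mean $\bar\phi$. It differs from $\phi(\pi(\xi))$ by at most $C\sum_j|\varrho_j-\bar\varrho|$.

By (G1) and (G2), every $L^q(\nu_*)$ norm of $\phi-\bar\phi$ is $O(N^{-1/2})$. By Lemma~\ref{L5} and H\"older's inequality, so is every $L^q(\PP^0_\lambda)$ norm. Moreover, Lemma~\ref{L7} gives $|\log\Phi-\bar\phi|\le C(1+\|\xi\|_*)$ on all of $\mathbb S$. By the second claim of Lemma~\ref{L5}, the complement of $\Omega$ contributes an exponentially small amount. Hence
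\[
\|\Phi e^{-\bar\phi}-1\|_{L^q(\PP^0_\lambda)}\le CN^{-1/2},
\]
and normalising proves (a).

It also follows that $d\PP_\lambda/d\PP^0_\lambda\le Ce^{C\|\xi\|_*}$. By Lemma~\ref{L5},
\begin{equation}\label{Lt}
\|d\PP_\lambda/d\nu_*\|_{L^t(\nu_*)}\le C .
\end{equation}
Under $\nu_*$, the vector $u$ has the law of $X/|X|$. So H\"older's inequality proves (d) with $\vartheta=1-1/t$.

For Eq.~\eqref{que}, note that $\|\Gamma\|\le C/N$. Thus $O'=O-\tr O\Gamma$ satisfies $\tr O'\Gamma=0$ and $\|O'\|_2\le C\|O\|_2$. Apply (G1) to $X^TO'X$ and to $|X|^2$, and then use (d). The event $|X|^2<1/2$ costs $Ce^{-cN}$. This suffices, because the event in \eqref{que} is empty for $t>2N$.

\paragraph*{Restoring the radial variables.}
Let $(u,v)\sim\PP_\lambda$. Independently, draw $\theta_1,\theta_2$ from the density $\chi(\theta)\propto e^{-1/(1-\theta^2)}$ on $(-1,1)$. Put $\varrho_j=\bar\varrho\,e^{\theta_j/\sqrt N}$ and $\xi=D(\varrho_1u,\varrho_2v)$, and call the resulting law $\PP^\uparrow$. By Eqs.~\eqref{exact} and \eqref{Psi}, its density relative to $\gamma_*$ is
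\begin{equation}\label{f}
f\propto e^{N\Psi(\m)}\,\Phi(\pi(\xi))\,\chi(\theta_1)\chi(\theta_2).
\end{equation}

Let $V\subset\R^N$ be a subspace of dimension $k\geq1$, with projection $P_V$, and let $O$ be a deterministic matrix with $\|O\|\le C$. We claim that under $\PP^\uparrow$ the variables
\begin{equation}\label{apriori}
\sqrt N\,|\m-\bar\m|\quad\text{and}\quad|P_VOg|/\sqrt k
\end{equation}
have bounded moments of any fixed order.

By \eqref{Lt}, we may replace $\PP_\lambda$ by $\nu_*$, that is, take $(u,v)=\pi(\xi^0)$ with $\xi^0\sim\gamma_*$. Then
\[
g=g^0+\sum_j(\varrho_j/\varrho_j^0-1)\,\Lambda^{1/2}P_j\Lambda^{-1/2}g^0 .
\]
Each $(\varrho^0_j)^2$ is a sum of independent $\chi^2_1$ variables with weights at most $C/N$ and total weight $\bar\varrho^2$. At least $cN$ of the weights exceed $c/N$, so its negative moments are bounded. Together with (G1), this shows that $|g-g^0|$ has bounded moments. The claim for $g$ now follows from the claim for the standard Gaussian vector $g^0$.

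Next differentiate \eqref{f} with respect to $g_V=P_Vg$. The three kinds of terms are
\[
N\nabla_V\Psi=2\sum_i\partial_i\Psi\,P_VO_ig,\quad
|\nabla_V\log\Phi|\le\frac{C(1+\|\xi\|_*)}{\sqrt N},\quad
|\nabla_V\theta_j|\le\frac C{\sqrt N}\sum_i|P_VO_ig| ,
\]
where the middle bound is Lemma~\ref{L7}. All moments of $(\chi'/\chi)(\theta_j)$ are finite. Lemma~\ref{L3} and \eqref{apriori} therefore give
\begin{equation}\label{score}
\|\nabla_V\log f\|_{L^2(\PP^\uparrow)}\le C\sqrt{k/N}.
\end{equation}

\paragraph*{Part (b).}
We have $\varrho_1u=\mathsf Lg$ for a matrix $\mathsf L$ with $\mathsf L\mathsf L^T=\bar\varrho^2\Gamma$. Take $V$ to be the range of $\mathsf L^TE^T$. Decreasing $k$ if necessary, we may assume $\dim V=k\geq1$. Then
\[
Eu=\bar\varrho^{-1}E\mathsf L\,Y,\qquad Y=g_V/r,\qquad r=\varrho_1/\bar\varrho .
\]
It suffices to compare $Y$ with the standard Gaussian law $\gamma_V$ on $V$.

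Let $\PP'$ be the law obtained from $\PP^\uparrow$ by replacing $g_V$ with an independent standard Gaussian vector. Apply (G3) to $f$ at fixed $g_{V^\perp}$. With \eqref{score}, this gives $d_{\rm TV}(\PP^\uparrow,\PP')\le C\sqrt{k/N}$.

For a small constant $\epsilon$, let
\[
\mathcal G=\{|\log r|\le N^{-1/2},\ |g_V|\le\epsilon\sqrt N\}.
\]
The first condition always holds under $\PP^\uparrow$. By the bound just proved and Markov's inequality, $\PP'(\mathcal G^c)\le C\sqrt{k/N}$.

The function $r$ is $CN^{-1/2}$-Lipschitz in $g$. So at fixed $g_{V^\perp}$, the map $g_V\mapsto Y$ is injective on $\mathcal G$, with Jacobian $r^{-k}(1-g_V\cdot\nabla_V\log r)$. Changing variables gives, for every Borel set $\mathcal A\subset V$,
\[
\gamma_V(\mathcal A)\ge\int_{\mathcal G}\mathbf 1_{\mathcal A}(Y)\,e^{\Upsilon}d\gamma_V,\qquad
\Upsilon=\tfrac12|g_V|^2(1-r^{-2})-k\log r+\log(1-g_V\cdot\nabla_V\log r).
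\]
On $\mathcal G$,
\[
|\Upsilon|\le CN^{-1/2}\big(\big||g_V|^2-k\big|+|g_V|\big)+C|g_V|^2/N ,
\]
and the Gaussian mean of the right side is $O(\sqrt{k/N})$. Use $1-e^\Upsilon\le|\Upsilon|$ and average over $g_{V^\perp}$. We obtain $\PP'(Y\in\mathcal A)-\gamma_V(\mathcal A)\le C\sqrt{k/N}$ for every $\mathcal A$, which proves (b).

\paragraph*{Part (c).}
Take $E=e^T$, so that $k=1$ and $g_V$ is a scalar. For an integer $j\ge1$, Gaussian integration by parts gives
\[
\E^\uparrow\big[g_V^{2j}-(2j-1)g_V^{2j-2}\big]=\E^\uparrow\big[g_V^{2j-1}\nabla_V\log f\big]=O(N^{-1/2}),
\]
by \eqref{apriori} and \eqref{score}. By induction, $\E^\uparrow g_V^{2q}=(2q)!/(2^qq!)+O(N^{-1/2})$. Finally,
\[
(e\cdot u)^2=(e^T\Gamma e)\,g_V^2\,e^{-2\theta_1/\sqrt N},\qquad|\theta_1|\le1 .
\]
This proves (c) and completes the proof of the Theorem. \qed

\end{document}
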